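\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\D}{\mathbb D}
\newcommand{\Ds}{\mathbb D^*}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cL}{c_{\mathrm L}}
\newcommand{\cm}{c_{\mathrm m}}
\newcommand{\id}{\mathrm{id}}
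\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ent}{Ent}
\title{A short proof of the entropy--action identity\\ for SLE weldings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let \(P\) be the law of the rotation-randomized welding of an
SLE\(_\kappa\) loop, \(0<\kappa\le4\). Cho, Healey and Yum proved that the
image of \(P\) under composition with a Weil--Petersson homeomorphism \(a\)
has relative entropy exactly \(\frac{\cL}{24}I^L(a)+2K(a)\), a combination
of the Loewner energy and a capacity term. We give a shorter proof of the
full statement from the same external inputs. It uses only the Fourier
modes of order at most two, for which the ghost charge \(26\) comes from
an identity between two Taylor coefficients. A single factorial bound
shows that the flows of these modes act on coefficient polynomials by
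uniformly convergent power series. Integrating the series term by term
gives both the Radon--Nikodym derivatives and the means of their
logarithms.
\end{abstract}

\noindent\textbf{MSC 2020:} 60J67, 30F60, 30C62, 94A17.\\
\noindent\textbf{Keywords:} SLE loop, conformal welding, relative entropy,
Loewner energy, analytic vectors.

\section{Introduction}\label{sec:intro}

The two sides of a Jordan curve are conformal images \(f(\D)\) and
\(g(\Ds)\) of the unit disc and of its exterior. The circle homeomorphism
\(g^{-1}\circ f\), which compares the two boundary parametrizations, is the
welding of the curve. If the curve is an SLE loop, composing its welding
with a fixed homeomorphism changes its law. Cho, Healey and Yum
\cite{CHY} recently found the relative entropy of this change. The purpose
of this paper is to give a simpler proof of their formula.

The admissible homeomorphisms are the Weil--Petersson (WP) ones: the
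orientation-preserving, absolutely continuous \(a\) with
\(\log|a'|\in H^{1/2}(S^1)\) \cite{Shen}. Such a map is the welding
\(g^{-1}\circ f\) of a quasicircle, with \(f(0)=0\) and \(g(\infty)=\infty\),
and the pair \((f,g)\) is unique up to a common factor. Put
\begin{equation}\label{eq:action}
 K=\log\Bigl|\frac{g'(\infty)}{f'(0)}\Bigr|,\qquad
 I^L=\frac1\pi\int_\D\Bigl|\frac{f''}{f'}\Bigr|^2d^2z
    +\frac1\pi\int_{\Ds}\Bigl|\frac{g''}{g'}\Bigr|^2d^2z-4K .
\end{equation}
Both functions are K\"ahler potentials in the work of Takhtajan and Teo
\cite{TT}, and Wang \cite{WangInv} identified \(I^L\) with the Loewner
energy of the curve.

\begin{theorem}[Entropy--action identity {\cite[Theorem~1.1]{CHY}}]
\label{thm:main}
Let \(0<\kappa\le4\) and \(\cL=13+24/\kappa+3\kappa/2\). Sample a loop
around \(0\) from the shape law of the SLE\(_\kappa\) loop measure, and let
\(f,g\) be its Riemann maps, fixing \(0\) and \(\infty\) with positive
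derivative. Let \(P\) be the law of
\(\sigma=R_{-\alpha}\circ g^{-1}\circ f|_{S^1}\), where
\(R_\alpha(z)=e^{i\alpha}z\) and \(\alpha\) is an independent uniform angle.
For every WP homeomorphism \(a\), the law \(P_a\) of \(a\circ\sigma\)
satisfies
\[
 \Ent(P_a\,|\,P)=\Ent(P\,|\,P_a)=H_\kappa(a):=\frac{\cL}{24}I^L(a)+2K(a),
\]
and so does the law \(P^a\) of \(\sigma\circ a\). In particular \(P_a\) and
\(P^a\) are equivalent to \(P\).
\end{theorem}

Here \(\Ent(Q|P)=\int\log(dQ/dP)\,dQ\) if \(Q\ll P\), and \(+\infty\)
otherwise.

The proof in \cite{CHY}, the only one we know of, has four stages.
Conformal restriction gives an integration-by-parts formula for every
Fourier mode. This formula is integrated to densities on an algebra of
cylinder functions of the welding. The mean of a log-density is computed
by a mean-value argument along radial approximations of the loop. A final
approximation reaches all WP maps. We keep this outline and its last
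stage, and simplify the first three as follows.

First, \emph{two modes suffice}. The real trigonometric vector fields of
degree at most two form a five-dimensional space \(\fv\), and their flows
already generate a dense group of diffeomorphisms. We therefore need
integration by parts only in the form
\begin{equation}\tag{W}\label{eq:W}
 \E[D_VF]=\E[\rho_VF]\qquad(V\in\fv).
\end{equation}
Here \(F\) is a polynomial in the coefficients of
\(f=z+a_2z^2+a_3z^3+\cdots\) and their conjugates, \(D_V\) is the derivative
along right composition with the flow of \(V\), and \(\rho_V\) is an
explicit function of \(a_2\) and \(a_3\). The triangular change of basis and
the contour-integral ghost identity of \cite[Section~4]{CHY} reduce to
\[
 9a_3+2(4a_3-7a_2^2)=\tfrac{26}2\,(a_3-a_2^2)+(4a_3-a_2^2).
\]

Second, \emph{one estimate replaces the second and third stages}. Koebe's
growth theorem gives \(|D_V^NF|\le C_FC^NN!\) on the whole class of
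normalized univalent maps, and the same bound for \(D_V-\rho_V\)
(Lemma~\ref{lem:series}). For small \(t\) the series \(e^{t(D_V-\rho_V)}F\)
thus converges uniformly, and by \eqref{eq:W} all its terms but the first
have mean zero. This is the density formula. The series \(e^{tD_V}F\) shows
that the log-density is a uniform limit of real parts of holomorphic
polynomials, and by rotation invariance the mean of such a polynomial is
its constant term. This is the entropy formula. We need no cylinder
algebra, no uniqueness theorem for a measure-valued equation, no radial
regularization of the log-density, and no separate lemmas on continuous
or holomorphic dependence on the loop.

The deterministic part also shrinks. We let diffeomorphisms act on Riemann
maps rather than on weldings, so we never have to show that removability
survives a deformation. The variations computed separately in
\cite[Section~4 and Appendices~D--F]{CHY} all come from one formula
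(Lemma~\ref{lem:var}).

Many ingredients are due to others. Fan and Sung \cite{FS} proved
quasi-invariance under WP maps for \(\kappa<4\), and Fan \cite{Fan} found
the densities for all \(\kappa\le4\). Formula \eqref{eq:W}, for all modes
and with its ghost interpretation, is due to Baverez and Jego
\cite{BJweld}. The densities of Proposition~\ref{prop:density} are special
cases of those in \cite{BJweld,CHY}; see also Cai \cite{Cai}. The Ward
identity for the loop measure is due to Gordina, Qian and Wang \cite{GQW}
and to Baverez and Jego \cite{BJloop}, after work of Chavez and Pickrell
\cite{CP} at \(\kappa=8/3\). None of these results is assumed below. The
idea that holomorphy and rotation invariance determine the entropy is from
\cite{CHY}. The variations of \(f\) go back to Duren--Schiffer \cite{DS} and
Kirillov--Yuriev \cite{KY}, and that of \(I^L\) to \cite{TT}. That the modes
\(|n|\le2\) generate the Witt algebra is standard. The use of factorial
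bounds is Nelson's method of analytic vectors \cite{Nelson}; see
Goodman--Wallach \cite{GW} for the integration of Virasoro representations
by growth estimates.

\begin{remark}[Scope]
We prove Theorem~\ref{thm:main} in full, from classical complex analysis
and the facts (a)--(d) of Section~\ref{sec:setting}, all of which are also
used in \cite{CHY}. The removability of SLE\(_4\) \cite{KMS} is the only
input that we cite from a preprint; see Remark~\ref{rem:removability}. We
take the restriction covariance with its constant as published in
\cite{CW,GQW}. That constant is checked again in \cite[Appendix~C]{CHY},
and we do not count the omission of this check as a simplification. The
consequences of the theorem for K\"ahler geometry are in
\cite[Section~6]{CHY} and are not repeated.
\end{remark}

Section~\ref{sec:setting} lists the inputs and introduces the coordinates.
Section~\ref{sec:likelihoods} integrates \eqref{eq:W},
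Section~\ref{sec:ibp} proves it, and Section~\ref{sec:entropy} proves
Theorem~\ref{thm:main}. Three deterministic lemmas are proved in
Appendix~\ref{app:det}.

\section{The welding law and its coordinates}\label{sec:setting}

Let \(\cS\) be the compact space of univalent maps
\(f(z)=z+a_2z^2+a_3z^3+\cdots\) of \(\D\), and let \(\cE\subset\cS\) be the
Borel set of those that map onto a bounded Jordan domain. A \emph{loop} is
a Jordan curve in \(\C\) surrounding \(0\). It is written uniquely as
\(\gamma=e^sf(S^1)\) with \((s,f)\in\R\times\cE\), and we call \((s,f)\) its
coordinates. For \(f\in\cE\) put \(w(f)=g^{-1}\circ f|_{S^1}\), where \(g\) is
the exterior map of \(f(S^1)\) with \(g(\infty)=\infty\) and
\(g'(\infty)>0\). We call \(f\) \emph{analytic} if \(f(S^1)\) is an analytic
curve, and then write \(H_\kappa(f)=H_\kappa(w(f))\). The matter central
charge is \(\cm=26-\cL\).

For disjoint non-polar compact sets \(Q_1,Q_2\), take the Brownian loop mass
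of the loops that meet both sets and avoid a disc of radius \(r\) about a
fixed point, and subtract \(\log\log(1/r)\). As \(r\to0\) this has a finite
limit \(\Lambda^*(Q_1,Q_2)\) \cite{FL}. For a conformal map \(\varphi\) on a
domain \(U\subset\widehat\C\) with non-polar complement, and a Jordan curve
\(\gamma\subset U\), put
\[
 \Delta_\varphi(\gamma)=\Lambda^*\bigl(\varphi\gamma,(\varphi U)^c\bigr)
                        -\Lambda^*(\gamma,U^c).
\]
We use the following known facts.

\begin{enumerate}
\item[(a)] \emph{The loop measure} (\cite[Theorems~4.2 and~5.1]{Zhan}, in
the form of \cite[Lemma~2.2, Remark~2.14]{GQW}). The SLE\(_\kappa\) loop
measure \(\nu\) is M\"obius invariant. Up to a constant factor, its
restriction to curves surrounding \(0\) is \(ds\otimes\mu(df)\), where the
shape law \(\mu\) is a probability measure on \(\cE\). For \(\varphi\) and
\(U\) as above and \(\nu\)-integrable \(\Psi\),
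\begin{equation}\label{eq:restriction}
 \int_{\gamma\subset\varphi U}\Psi(\gamma)\,d\nu
 =\int_{\gamma\subset U}\Psi(\varphi\gamma)\,
   e^{-\frac{\cm}2\Delta_\varphi(\gamma)}\,d\nu .
\end{equation}
\item[(b)] \emph{Loop masses.} If \(Q\subset U'\subset U\), then
\(\Lambda^*(Q,U'^c)-\Lambda^*(Q,U^c)\) is the mass of the Brownian loops in
\(U\) that meet \(Q\) and leave \(U'\) \cite[Lemma~2.1]{CW}. This mass is
conformally invariant, so \(\Delta_\varphi(\gamma)\) does not change when
\(U\) is shrunk to an annular neighbourhood of \(\gamma\). For analytic
\(\gamma\), \cite[Theorem~4.1]{WangAIF} and \cite[Corollary~2.6]{CW} then
give
\begin{equation}\label{eq:wang}
 \Delta_\varphi(\gamma)=-\tfrac1{12}\bigl(I^L(\varphi\gamma)-I^L(\gamma)\bigr).
\end{equation}
\item[(c)] \emph{Removability} (\cite{RS,JS} for \(\kappa<4\), \cite{KMS}
for \(\kappa=4\)). For \(\mu\)-almost every \(f\), each homeomorphism of
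\(\widehat\C\) that is conformal off \(f(S^1)\) is a M\"obius map.
\item[(d)] \emph{The WP class.} The WP maps form a group, and the Loewner
energy of a curve is M\"obius invariant \cite{TT,WangInv}. The WP maps
fixing \(1\) form a topological group on which \(K\) and \(I^L\) are
continuous \cite[I, Proposition~A.9 and Lemma~5.1; II, Theorems~3.10
and~4.8]{TT}. The map \(a\mapsto\log|a'|\) is a homeomorphism of this group
onto \(H^{1/2}(S^1;\R)/\R\) \cite[Theorem~8.1]{Shen}. In particular smooth
diffeomorphisms are dense in it, and its topology is weaker than the
\(C^\infty\) topology and stronger than the uniform one.
\end{enumerate}

We write \(\E\) for integration against \(\mu\). Thus
\(\sigma=R_{-\alpha}\circ w(f)\) with \(f\sim\mu\). Let \(j(z)=1/z\), and for a
circle homeomorphism \(h\) put \(h^*=j\circ h^{-1}\circ j\).

\begin{lemma}[Symmetries]\label{lem:sym}
The law \(P\) is invariant under rotations on either side and under
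\(h\mapsto h^*\). For WP maps,
\(H_\kappa(a)=H_\kappa(R_\theta\circ a)=H_\kappa(a^*)=H_\kappa(a^{-1})\).
\end{lemma}
\begin{proof}
Rotating a loop preserves \(\mu\) and conjugates \(w(f)\) by the rotation.
Since \(\alpha\) is uniform, \(P\) is rotation invariant on both sides. If a
loop \(\gamma\) has the pair \((f,g)\) and the welding \(h\), then \(j\gamma\)
has the pair \((j\circ g\circ j,\,j\circ f\circ j)\) and the welding \(h^*\).
In coordinates, \(j\) has the form \((s,f)\mapsto(-s-K(f),f^*)\). It
preserves \(ds\otimes\mu\), so \(f^*\sim\mu\), and
\(\sigma^*=w(f^*)\circ R_{-\alpha}\) has law \(P\).

The two pairs have the same \(K\), and the same \(I^L\) by (d), so
\(H_\kappa(a^*)=H_\kappa(a)\). Finally, \eqref{eq:action} is unchanged when
the variable of \(g\) is rotated, and when both maps are conjugated by
\(z\mapsto\bar z\). The latter operation turns the welding \(a^*\) into
\(a^{-1}\).
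\end{proof}

We now describe the deformations. Let \(\fv\) be the space of vector fields
\[
 V(z)=i\beta z+\sum_{n=1}^2\bigl(\lambda_nz^{1-n}-\bar\lambda_nz^{1+n}\bigr),
 \qquad\beta\in\R,\quad\lambda_1,\lambda_2\in\C .
\]
They are tangent to \(S^1\). Their flows \(\psi^V_t\) generate a group \(\cG\)
of analytic circle diffeomorphisms, which contains the rotations. Right
composition of weldings with \(\cG\) lifts to Riemann maps.

\begin{lemma}[The action]\label{lem:action}
For \(f\in\cE\) and \(k\in\cG\) there is exactly one \(f\cdot k\in\cE\) such
that
\[
 f\cdot k=\varphi\circ f\circ k\quad\text{on some collar }\{r<|z|<1\}
\]
for some homeomorphism \(\varphi\) of \(\widehat\C\) that fixes \(\infty\) and
is conformal near \(\widehat\C\setminus f(\D)\). This is a right action of
\(\cG\) on \(\cE\). It preserves analyticity, and \(w(f\cdot k)\) equals
\(w(f)\circ k\) up to a left rotation.
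\end{lemma}

For \(V\in\fv\) and \(f\in\cS\) there is exactly one linear combination
\(u_V\) of \(\xi^{-1},1,\xi\) for which
\[
 L_Vf:=f'V-u_V\circ f=O(z^2)\qquad(z\to0).
\]
From \(f'=1+2a_2z+3a_3z^2+\cdots\) and
\(1/f=z^{-1}-a_2+(a_2^2-a_3)z+\cdots\) we find
\begin{equation}\label{eq:u}
 u_V(\xi)=\lambda_2\,\xi^{-1}+(\lambda_1+3a_2\lambda_2)
  +\bigl(i\beta+2a_2\lambda_1+(4a_3-a_2^2)\lambda_2\bigr)\xi .
\end{equation}
The variational formulas involve the following polynomials:
\begin{equation}\label{eq:polys}
\begin{aligned}
 b_1&=0,&\qquad e_1&=2a_2,&\qquad \ft_1&=2a_2,\\
 b_2&=a_3-a_2^2,& e_2&=4a_3-7a_2^2,& \ft_2&=\tfrac{\cL}2\,b_2+4a_3-a_2^2 .
\end{aligned}
\end{equation}
The score of \(V\) is \(\rho_V=-2\Rea(\lambda_1\ft_1+\lambda_2\ft_2)\).

\begin{lemma}[First variations]\label{lem:var}
Let \(f\in\cE\). The following derivatives exist at \(t=0\), those of maps
locally uniformly in \(\D\).
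\begin{enumerate}
\item For \(V\in\fv\), \(\partial_t(f\cdot\psi^V_t)=L_Vf\). If \(f\) is
analytic, then \(\partial_tH_\kappa(f\cdot\psi^V_t)=\rho_V(f)\).
\item For \(n\in\{1,2\}\) and \(\lambda\in\C\), let
\(\varphi_t(\xi)=\xi(1-n\lambda t\xi^{-n})^{1/n}\) be the flow of
\(-\lambda\xi^{1-n}\). Let \((s_t,f_t)\) be the coordinates of the loop
\(\gamma_t=\varphi_t(f(S^1))\). Then
\[
 \partial_ts_t=\Rea(\lambda e_n),\qquad\partial_tf_t=L_Wf,
\]
where \(W=W^\lambda_n(f)\in\fv\) has \(\beta=-\Ima(\lambda e_n)\), and
\((\lambda_1,\lambda_2)\) is \((\lambda,0)\) for \(n=1\) and
\((-3a_2\lambda,\lambda)\) for \(n=2\). If \(f\) is analytic, then
\(\partial_tI^L(\gamma_t)=-24\Rea(\lambda b_n)\).
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:det}.

Our test functions are \(\cP=\C[a_m,\bar a_m:m\ge2]\), and
\(\cP^+=\C[a_m:m\ge2]\) is the subalgebra of holomorphic polynomials. Write
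\([z^m]\) for a Laurent coefficient at \(0\). Let \(D_V\) be the derivation of
\(\cP\) that commutes with complex conjugation and satisfies
\(D_Va_m=[z^m]L_Vf\). By \eqref{eq:u} it preserves \(\cP^+\). By
Lemma~\ref{lem:var}(i) and the group law,
\begin{equation}\label{eq:flowder}
 \frac d{dt}F(f\cdot\psi^V_t)=(D_VF)(f\cdot\psi^V_t)
 \qquad(F\in\cP,\ f\in\cE,\ t\in\R).
\end{equation}

\section{Likelihoods from convergent series}\label{sec:likelihoods}

In this section we take \eqref{eq:W} for granted and integrate it. The
only estimate needed is the following.

\begin{lemma}[Factorial bound]\label{lem:series}
Let \(V\in\fv\), and let \(A\) be \(D_V\) or \(D_V-\rho_V\). There is
\(C=C(V,\kappa)\) such that every \(F\in\cP\) satisfies
\(\sup_\cS|A^NF|\le C_F\,C^NN!\) for some \(C_F\) and all \(N\ge0\).
\end{lemma}
\begin{proof}
For \(p,m\in\mathbb Z\) let \(c_{p,m}=[z^m]f^p\in\cP^+\), so that
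\(a_m=c_{1,m}\). Give \(c_{p,m}\) and \(\bar c_{p,m}\) the size
\(1+|p|+|m|\), and give a product of such factors the sum of their sizes. By
Koebe's growth theorem, \(\frac15\le|f|\le2\) on \(|z|=\frac12\). Cauchy's
estimate therefore bounds a product of size \(d\) by \(5^d\) on \(\cS\).

Write \(V=\sum_lV_lz^l\) and \(u_V=\sum_lu_l\xi^l\). Taking coefficients in
\(pf^{p-1}L_Vf=V(f^p)'-pf^{p-1}u_V\circ f\) gives
\[
 D_Vc_{p,m}=\sum_{l=-1}^3(m+1-l)\,V_l\,c_{p,m+1-l}
            -p\sum_{l=-1}^1u_l\,c_{p-1+l,m}.
\]
The \(u_l\) and \(\rho_V\) are fixed polynomials in \(a_2,a_3\) and their
conjugates. By the Leibniz rule there is thus an integer \(q\ge1\) with the
following property: \(A\) maps a product of size at most \(d\), \(d\ge1\), to
a linear combination of products of size at most \(d+q\), whose
coefficients have total modulus at most \(qd\). For a product \(F\) of size
at most \(d\) it follows that
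\[
 |A^NF|\le5^{d+Nq}\prod_{l=0}^{N-1}q(d+lq)
 \le5^d(5^qq^2)^N\binom{d+N-1}{N}N!\le10^d\,(2\cdot5^qq^2)^NN! .
\]
Such products span \(\cP\).
\end{proof}

Let \(\cO\) be the closure of \(\cP^+\) under uniform convergence on \(\cE\).
Its elements are bounded and continuous. The measure \(\mu\) is invariant
under the rotations \(a_m\mapsto e^{i(m-1)\theta}a_m\), so every
nonconstant holomorphic monomial has mean zero. Hence
\begin{equation}\label{eq:mean}
 \E[F]=F(\id)\qquad(F\in\cO).
\end{equation}

\begin{proposition}[Likelihoods]\label{prop:density}
For each \(k\in\cG\) the map \(f\mapsto f\cdot k\) is continuous on \(\cE\), and
there is a function \(B_k\) on \(\cE\) with the following properties.
\begin{enumerate}
\item \(B_k\) is the real part of an element of \(\cO\).
\item \(\E[F(f\cdot k)\,e^{-B_k(f)}]=\E[F]\) for every bounded Borel \(F\).
\item \(B_k(f)=H_\kappa(f\cdot k)-H_\kappa(f)\) for every analytic \(f\).
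\end{enumerate}
\end{proposition}
\begin{proof}
First let \(k=\psi_t=\psi^V_t\) with \(|t|<1/C\), and put
\(B_k(f)=\int_0^t\rho_V(f\cdot\psi_\tau)\,d\tau\). Property (iii) follows
from Lemma~\ref{lem:var}(i). Let \(F\in\cP\). By \eqref{eq:flowder}, the
\(N\)th \(t\)-derivatives of \(F(f\cdot\psi_t)\) and of
\(F(f\cdot\psi_t)e^{-B_{\psi_t}(f)}\) are obtained by replacing \(F\) with
\(D_V^NF\) and with \((D_V-\rho_V)^NF\). Lemma~\ref{lem:series} bounds the
Taylor remainders by \(O((C|t|)^N)\). Hence, uniformly on \(\cE\),
\[
 F(f\cdot\psi_t)=\sum_{N\ge0}\frac{t^N}{N!}D_V^NF(f),\qquad
 F(f\cdot\psi_t)\,e^{-B_{\psi_t}(f)}
   =\sum_{N\ge0}\frac{t^N}{N!}(D_V-\rho_V)^NF(f).
\]

The first series shows that \(f\mapsto f\cdot\psi_t\) is continuous. Since
\(D_V\) preserves \(\cP^+\), it also shows that composition with this map
preserves \(\cO\). Applied to \(F=-2(\lambda_1\ft_1+\lambda_2\ft_2)\) and
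integrated in time, it gives (i).

In the second series every term with \(N\ge1\) has mean zero, by
\eqref{eq:W}. This is (ii) for \(F\in\cP\). By the Stone--Weierstrass
theorem \(\cP\) determines finite measures on \(\cS\), so (ii) holds for all
bounded Borel \(F\).

Every element of \(\cG\) is a product of such short flows. If \(k\) is one of
them and \(B_{k'}\) has been constructed, then
\(B_{k\circ k'}(f)=B_k(f)+B_{k'}(f\cdot k)\) satisfies (i)--(iii).
\end{proof}

\section{Integration by parts for the first two modes}\label{sec:ibp}

\begin{theorem}\label{thm:W}
Formula \eqref{eq:W} holds for all \(V\in\fv\) and \(F\in\cP\).
\end{theorem}

The first step is to differentiate \eqref{eq:restriction} along the flows
of Lemma~\ref{lem:var}(ii), as in \cite{GQW,CHY}. For \(F\in\cP\) put
\(X^\lambda_nF(f)=(D_WF)(f)\), where \(W=W^\lambda_n(f)\).

\begin{proposition}[Ward identity]\label{prop:ward}
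For \(n\in\{1,2\}\), \(\lambda\in\C\) and \(F\in\cP\),
\begin{equation}\label{eq:ward}
 \E[X^\lambda_nF]=-\E\bigl[F\,\Rea\bigl(\lambda(ne_n-\cm b_n)\bigr)\bigr].
\end{equation}
\end{proposition}
\begin{proof}
For small \(|t|\), the map \(\varphi_t\) is conformal on
\(U=\{|\xi|>\frac18\}\cup\{\infty\}\) and moves finite points by
\(O(|t|)\). We consider loops \(\gamma\) that surround
\(\{|\xi|\le\frac15\}\); by Koebe's theorem these include all loops with
\(s\ge0\). For \(|t|\le t_0\), with \(t_0\) independent of \(\gamma\), the loop
\(\varphi_t\gamma\) surrounds \(\{|\xi|\le\frac16\}\), so it has
\(e^{-s}\le6\). Conjugating \(\varphi_t\) by the dilation \(e^s\) replaces
\(\lambda\) by \(e^{-ns}\lambda\). By Lemma~\ref{lem:var}(ii), the coordinates
of \(\varphi_t\gamma\) therefore evolve by
\begin{equation}\label{eq:ode}
 \frac{ds}{dt}=e^{-ns}\Rea(\lambda e_n),\qquad
 \frac d{dt}F(f)=e^{-ns}X^\lambda_nF(f),
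\end{equation}
and both derivatives are uniformly bounded. We claim that
\begin{equation}\label{eq:anomaly}
 \Delta_{\varphi_t}(\gamma)
 =2\int_0^t\bigl[e^{-ns}\Rea(\lambda b_n)\bigr](\varphi_\tau\gamma)\,d\tau .
\end{equation}

For analytic \(\gamma\) this follows from \eqref{eq:wang} and
Lemma~\ref{lem:var}(ii). For a general \(\gamma=e^sf(S^1)\), apply it to
\(\gamma^r=e^sf(rS^1)\) and let \(r\uparrow1\). For each \(\tau\), the interior
of \(\varphi_\tau\gamma^r\) increases to that of \(\varphi_\tau\gamma\). The
right side thus converges, by the Carath\'eodory kernel theorem and bounded
convergence. For the left side, let \(Q=(\varphi_\tau U)^c\) with
\(\tau\in\{0,t\}\). A Brownian loop meeting \(Q\) meets a curve surrounding
\(Q\) exactly when it leaves the interior of that curve. So by (b),
\(\Lambda^*(\varphi_\tau\gamma^r,Q)-\Lambda^*(\varphi_\tau\gamma,Q)\) is the
mass of the Brownian loops inside \(\varphi_\tau\gamma\) that meet \(Q\) and
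leave the interior of \(\varphi_\tau\gamma^r\). These sets have finite mass,
and they decrease to the empty set because Brownian loops are compact. This
proves \eqref{eq:anomaly}.

Now take \(\Psi=\chi(s)F(f)\) in \eqref{eq:restriction}, with
\(0\le\chi\in C_c^\infty((1,2))\) and \(\chi\ne0\), and with \(\Psi=0\) on curves
that do not surround \(0\). For small \(|t|\), \eqref{eq:ode} shows that
\(\varphi_{-t}\) maps \(\{1\le s\le2\}\) into \(\{0\le s\le3\}\). Hence
\[
 \int\Psi\,d\nu=\int_{0\le s\le3}\Psi(\varphi_t\gamma)\,
   e^{-\frac{\cm}2\Delta_{\varphi_t}(\gamma)}\,d\nu .
\]
The domain of integration has finite measure, and the integrand has a
bounded \(t\)-derivative by \eqref{eq:ode} and \eqref{eq:anomaly}.
Differentiation at \(t=0\) gives
\[
 0=\int_\R e^{-ns}\,\E\bigl[\chi(s)X^\lambda_nF+\chi'(s)\Rea(\lambda e_n)F
    -\cm\chi(s)\Rea(\lambda b_n)F\bigr]\,ds .
\]
Since \(\int e^{-ns}\chi'\,ds=n\int e^{-ns}\chi\,ds\ne0\), this is
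\eqref{eq:ward}.
\end{proof}

The second step passes from the field \(W\), which depends on \(f\), to
constant fields.

\begin{proof}[Proof of Theorem~\ref{thm:W}]
As \(D_V\) is real-linear in \(V\), there are derivations of \(\cP\) with
\[
 D_V=i\beta D_0+\sum_{n=1}^2(\lambda_nD_n+\bar\lambda_n\bar D_n),\qquad
 \bar D_nF=\overline{D_n\bar F}.
\]
By \eqref{eq:u}, \(D_0a_m=(m-1)a_m\) and
\(D_1a_2=[z^2](f'-1-2a_2f)=3a_3-2a_2^2\). Rotation invariance gives
\(\E[D_0F]=0\) for all \(F\in\cP\). Since \(D_0e_n=ne_n\), applying this to
\(e_nF\) gives \(\E[e_nD_0F]=-n\E[e_nF]\).

Both sides of \eqref{eq:ward} are linear combinations of \(\lambda\) and
\(\bar\lambda\). The coefficient of \(\lambda\) in \(X^\lambda_1\) is
\(D_1-\frac12e_1D_0\), and in \(X^\lambda_2\) it is
\(D_2-3a_2D_1-\frac12e_2D_0\). Comparing coefficients and eliminating
\(D_0\), we obtain
\[
 \E[D_1F]=-\E[e_1F]=-\E[\ft_1F],\qquad
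 \E[D_2F]-3\E[a_2D_1F]=-\E\bigl[(2e_2-\tfrac{\cm}2b_2)F\bigr].
\]
The first identity, applied to \(a_2F\), gives
\(\E[a_2D_1F]=-\E[(2a_2^2+D_1a_2)F]=-3\E[a_3F]\). The second then becomes
\(\E[D_2F]=-\E[\ft_2F]\), because
\[
 9a_3+2e_2-\tfrac{\cm}2b_2=\tfrac{26-\cm}2\,b_2+4a_3-a_2^2=\ft_2 .
\]
Conjugation gives \(\E[\bar D_nF]=-\E[\bar\ft_nF]\), and \eqref{eq:W}
follows by linearity.
\end{proof}

\begin{remark}[A check]
Taking \(F=\bar\ft_n\) gives \(\E|\ft_1|^2=2\) and \(\E|\ft_2|^2=4+\cL/2\).
These agree with the score variances \(2n+\frac{\cL}{12}(n^3-n)\) of
\cite{CHY}.
\end{remark}

\section{Relative entropy equals the action}\label{sec:entropy}

We begin with right composition by an element of \(\cG\).

\begin{proposition}[The identity on \(\cG\)]\label{prop:G}
For \(k\in\cG\), the law \(P^k\) of \(\sigma\circ k\) has a bounded log-density
with respect to \(P\), and \(\Ent(P^k|P)=H_\kappa(k)\).
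\end{proposition}
\begin{proof}
Let \(\mu^k\) be the law of \(f\cdot k\), and put
\(Z(f)=\exp B_k(f\cdot k^{-1})\). Proposition~\ref{prop:density}(ii),
applied to \(FZ\), shows that \(\mu^k=Z\mu\). By parts (i) and (iii) of that
proposition and by \eqref{eq:mean},
\begin{equation}\label{eq:entmu}
 \Ent(\mu^k|\mu)=\E[B_k]=B_k(\id)=H_\kappa(\id\cdot k)=H_\kappa(k).
\end{equation}

It remains to pass to weldings. By Lemma~\ref{lem:action}, \(P^k\) and \(P\)
are the images of \(\mu^k\otimes\frac{d\alpha}{2\pi}\) and
\(\mu\otimes\frac{d\alpha}{2\pi}\) under the same Borel map
\((f,\alpha)\mapsto R_{-\alpha}\circ w(f)\). Two pairs with the same welding
differ by a homeomorphism of \(\widehat\C\) that is conformal off the curve,
fixes \(0\) and \(\infty\), and has derivative \(1\) at \(0\). By (c), the map
is therefore injective on a Borel set of full measure, and by the
Lusin--Souslin theorem \(f\) is almost surely a Borel function \(f_\sigma\) of
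\(\sigma\). Hence \(dP^k/dP=Z(f_\sigma)\) and
\(\Ent(P^k|P)=\Ent(\mu^k|\mu)\).
\end{proof}

The next lemma is proved in Appendix~\ref{app:det}.

\begin{lemma}[Two modes suffice]\label{lem:dense}
The group \(\cG\) is dense in \(\operatorname{Diff}_+(S^1)\) for the
\(C^\infty\) topology.
\end{lemma}

We conclude with the approximation argument of \cite[Section~5]{CHY}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Relative entropy is preserved by Borel bijections, so
\begin{equation}\label{eq:shift}
 \Ent(P^a|P^b)=\Ent(P^{a\circ b^{-1}}|P).
\end{equation}
We first show that \(\Ent(P^a|P)=H_\kappa(a)\). By Lemma~\ref{lem:sym} we may
assume that \(a(1)=1\). By (d) and Lemma~\ref{lem:dense}, and since \(\cG\)
contains the rotations, there are \(k_m\in\cG\) that fix \(1\) and converge to
\(a\) in the WP topology.

\emph{Upper bound.} The convergence is uniform, so \(P^{k_m}\to P^a\)
weakly. Lower semicontinuity of relative entropy and
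Proposition~\ref{prop:G} give
\(\Ent(P^a|P)\le\lim_mH_\kappa(k_m)=H_\kappa(a)\).

\emph{Lower bound.} By \eqref{eq:shift} and the upper bound,
\(\Ent(P^{k_m}|P^a)\le H_\kappa(k_m\circ a^{-1})\to0\). Pinsker's inequality
shows that \(P^{k_m}\to P^a\) in total variation. The function
\(\ell_n=\log(dP^{k_n}/dP)\) is bounded, and
\[
 \int\ell_n\,dP^{k_m}=\Ent(P^{k_m}|P)-\Ent(P^{k_m}|P^{k_n})
 =H_\kappa(k_m)-H_\kappa(k_m\circ k_n^{-1}).
\]
Letting \(m\to\infty\), we get
\[
 \Ent(P^a|P)=\Ent(P^a|P^{k_n})+\int\ell_n\,dP^a
 \ge H_\kappa(a)-H_\kappa(a\circ k_n^{-1}).
\]
The last term tends to \(0\) as \(n\to\infty\).

\emph{The other cases.} By \eqref{eq:shift} and Lemma~\ref{lem:sym},
\(\Ent(P|P^a)=H_\kappa(a^{-1})=H_\kappa(a)\). Since
\((a\circ\sigma)^*=\sigma^*\circ a^*\), the bijection \(h\mapsto h^*\) carries
the pair \((P_a,P)\) to \((P^{a^*},P)\). Both entropies between \(P_a\) and
\(P\) thus equal \(H_\kappa(a^*)=H_\kappa(a)\).
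\end{proof}

\begin{remark}[The role of removability]\label{rem:removability}
Fact (c) was used only at the end of Proposition~\ref{prop:G}. Without it,
\eqref{eq:entmu} and the data-processing inequality still give
\(\Ent(P^k|P)\le H_\kappa(k)\). All the entropies in Theorem~\ref{thm:main}
are then at most \(H_\kappa(a)\). So the equivalence of \(P_a\), \(P^a\) and
\(P\) at \(\kappa=4\) does not depend on \cite{KMS}.
\end{remark}

\appendix
\section{The deterministic lemmas}\label{app:det}

We use the measurable Riemann mapping theorem and its parameter version
\cite{AB}, \cite[Chapter~V]{Ahlfors}: if a Beltrami coefficient vanishes at
\(t=0\) and is differentiable there in \(L^\infty\), then the solution fixing
\(0,1,\infty\) is differentiable at \(t=0\), locally uniformly in \(\C\). On an
open set where all the solutions are holomorphic, Cauchy's formula gives
the same for their derivatives.

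\begin{proof}[Proof of Lemma~\ref{lem:action}]
Suppose that \((f_1,\varphi_1)\) and \((f_2,\varphi_2)\) both have the stated
property. The map \(f_2\circ f_1^{-1}\) on \(f_1(\D)\) and the map
\(\varphi_2\circ\varphi_1^{-1}\) near \(\widehat\C\setminus f_1(\D)\) are
conformal and agree on a collar. They glue to a M\"obius map that fixes \(0\)
and \(\infty\) and has derivative \(1\) at \(0\). Hence \(f_1=f_2\).

The defining property is preserved under composition. This gives the group
law, and reduces existence to \(k=\psi^V_t\) with \(|t|\) small. Multiply \(V\)
by a smooth radial cutoff that vanishes for \(|z|\le\frac14\) and equals \(1\)
for \(|z|\ge\frac12\), and let \(\tilde\psi_t\) be the resulting flow on
\(\overline\D\). The Beltrami coefficient of \((f\circ\tilde\psi_t)^{-1}\) is
supported in \(f(\{\frac14\le|z|\le\frac34\})\) and is smooth in \(t\). Extend
it by zero, and let \(\varphi_t\) be the solution that fixes \(0\) and
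\(\infty\) and has \(\varphi_t'(0)=1\). Then
\(\varphi_t\circ f\circ\tilde\psi_t\) is conformal and normalized, so it is
\(f\cdot\psi_t^V\).

Finally, \((f\cdot k,\varphi\circ g)\) is a pair of Riemann maps for the curve
\(\varphi(f(S^1))\), with welding \(w(f)\circ k\). This curve is analytic if
\(f(S^1)\) is.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
\emph{Step 1 (a common form).} We show that in both cases the deformed
curve has Riemann maps
\begin{equation}\label{eq:common}
 \hat f_t=\varphi_t\circ f\circ k_t\ \text{ on a fixed collar},\qquad
 g_t=\varphi_t\circ g .
\end{equation}
Here \(\varphi_t=\id-tu+o(t)\) is conformal off a fixed compact subset of
\(f(\D)\), and \(k_t=\id+tY+o(t)\) preserves \(S^1\) and is conformal on a fixed
annulus around it. In case (i) this is the construction above, with
\(\hat f_t=f\cdot\psi^V_t\) and \(Y=V\).

In case (ii), \(\hat f_t=e^{s_t}f_t\) and \(u=\lambda\xi^{1-n}\). Cut off \(u\)
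near \(0\), so that \(\varphi_t\) becomes a diffeomorphism of the sphere equal
to the identity near \(0\). The Beltrami coefficient of \(\varphi_t\circ f\) is
smooth in \(t\) and supported in a fixed compact subset of
\(\D\setminus\{0\}\). Extend it by reflection in \(S^1\). The solution \(h_t\)
fixing \(0,1,\infty\) preserves \(\D\), and
\(k_t=h_t^{-1}\circ R_{\arg h_t'(0)}\) has the required properties.

By \eqref{eq:common}, \(\hat f_t\) is differentiable in \(t\) on a circle in the
collar, hence in \(\D\) by Cauchy's formula. On the collar,
\begin{equation}\label{eq:master}
 \partial_t\hat f_t=f'Y-u\circ f .
\end{equation}

\emph{Step 2 (the unknown field).} In case (i), \eqref{eq:master} continues
\(u\) to \(f(\D)\), with at most a simple pole at \(0\). Also \(u=O(|\xi|)\) at
\(\infty\), since \(\varphi_t\) is conformal there and fixes \(\infty\). So \(u\)
is a combination of \(\xi^{-1},1,\xi\), and \(\partial_t\hat f_t=O(z^2)\) forces
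\(u=u_V\). Thus \(\partial_t\hat f_t=L_Vf\). The coefficient of \(\xi\) in
\eqref{eq:u} gives
\begin{equation}\label{eq:dK}
 \partial_tK=\partial_t\log|g_t'(\infty)|
 =-\Rea\bigl(2a_2\lambda_1+(4a_3-a_2^2)\lambda_2\bigr).
\end{equation}

In case (ii), \eqref{eq:master} continues \(Y\) to \(\D\), with at most a simple
pole at \(0\). As \(Y/(iz)\) is real on \(S^1\), reflection shows that
\(Y\in\fv\). With \(\dot s=\partial_ts_t\in\R\),
\[
 \partial_tf_t=f'Y-(\lambda f^{1-n}+\dot sf)=O(z^2).
\]
Hence \(\partial_tf_t=L_Yf\) and \(u_Y=\lambda\xi^{1-n}+\dot s\xi\). Comparison
with \eqref{eq:u} gives the stated values of \(\lambda_1,\lambda_2\), and then
\(i\beta+\lambda e_n=\dot s\). So \(Y=W\) and \(\dot s=\Rea(\lambda e_n)\).

\emph{Step 3 (the energy).} Let \(f\) be analytic. Then \(f\) and \(g\) extend
conformally across \(S^1\). By \eqref{eq:common}, \(\hat f_t\) and \(g_t\) extend
to fixed larger domains and are differentiable in \(t\) there, so we may
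differentiate \eqref{eq:action} under the integrals. These integrals are
the Dirichlet energies of \(\log|\hat f_t'|\) and \(\log|g_t'|\). Let
\(p=\partial_t\log|\hat f_t'|\) and \(q=\partial_t\log|g_t'|\), which are
harmonic in \(\D\) and \(\Ds\). If \(\tau\) is the tangent angle of the curve,
then \(\partial_r\log|f'|\,d\theta=d\tau-d\theta\) on \(S^1\), and likewise for
\(g\). By Green's formula, the derivatives of the two energies are
\[
 2\oint(p\circ f^{-1})\,d\tau-4\pi p(0)\qquad\text{and}\qquad
 -2\oint(q\circ g^{-1})\,d\tau+4\pi q(\infty).
\]
The point values cancel against \(-4\pi\,\partial_tK\). By \eqref{eq:common},
the contribution of \(\varphi_t\) cancels from
\(p\circ f^{-1}-q\circ g^{-1}\), whose value at \(f(z)\) is therefore
\(\Rea\bigl((f'Y)'/f'\bigr)(z)\).

On \(S^1\) write \(Y=izv(\theta)\) and \(\omega=zf''/f'\). Then
\(\Rea\bigl((f'Y)'/f'\bigr)=v'-v\Ima\omega\) and
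\(d\tau=(1+\Rea\omega)\,d\theta\). The Schwarzian derivative satisfies
\(z^2Sf=-i\partial_\theta\omega-\omega-\frac12\omega^2\). An integration by parts
now gives
\[
 \pi\,\partial_tI^L=2\int_0^{2\pi}(v'-v\Ima\omega)(1+\Rea\omega)\,d\theta
 =2\int_0^{2\pi}v\,\Ima(z^2Sf)\,d\theta .
\]
In terms of the parameters of \(Y\) we have
\(v=\beta+2\Ima(\lambda_1z^{-1}+\lambda_2z^{-2})\), and
\(z^2Sf=6b_2z^2+O(z^3)\). Hence \(\partial_tI^L=-24\Rea(\lambda_2b_2)\). In
case (ii) this equals \(-24\Rea(\lambda b_n)\). In case (i) it combines with
\eqref{eq:dK} to give \(\partial_tH_\kappa=\rho_V\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
We use the convergence of consistent one-step schemes for ordinary
differential equations \cite[Section~II.3]{HNW}. Let
\(k_{\tau,\varepsilon}\) be a smooth family of circle diffeomorphisms with
\(k_{\tau,0}=\id\) and
\(\partial_\varepsilon k_{\tau,\varepsilon}|_{\varepsilon=0}=v_\tau\). Then
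\(k_{(N-1)/N,1/N}\circ\cdots\circ k_{0,1/N}\) converges uniformly to the
time-one map of the time-dependent field \(v_\tau\). The convergence holds in
every \(C^r\), because the induced maps on \(r\)-jets form a consistent scheme
for the variational equations.

Let \(\mathfrak g\) be the set of smooth fields whose flows lie in the closure
\(\overline\cG\). It is closed, contains \(\fv\), and is stable under real
multiples. The scheme \(\psi^v_\varepsilon\circ\psi^w_\varepsilon\) shows that it
is stable under sums. It is invariant under push-forward by \(\psi^V_t\) for
\(V\in\fv\), and differentiating in \(t\) gives
\([\fv,\mathfrak g]\subset\mathfrak g\). Since
\([z^2\partial_z,z^{n+1}\partial_z]=(n-1)z^{n+2}\partial_z\), induction from
\(n=2\) in the complexification shows that \(\mathfrak g\) contains all real
trigonometric fields. Hence it contains all smooth fields. Finally, every
element of \(\operatorname{Diff}_+(S^1)\) is the time-one map of a smooth field
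\(v_\tau\), obtained by interpolating linearly between its lift and the
identity. The scheme \(\psi^{v_\tau}_\varepsilon\) places it in
\(\overline\cG\).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{Lectures on Quasiconformal Mappings},
2nd ed., Amer. Math. Soc., 2006.

\bibitem{AB} L.~Ahlfors and L.~Bers, Riemann's mapping theorem for variable
metrics, \emph{Ann. of Math.} 72 (1960).

\bibitem{BJloop} G.~Baverez and A.~Jego, The CFT of SLE loop measures and the
Kontsevich--Suhov conjecture, arXiv:2407.09080.

\bibitem{BJweld} G.~Baverez and A.~Jego, Conformal welding and the
matter--Liouville--ghost factorisation, arXiv:2502.17076.

\bibitem{Cai} C.~Cai, Closed response calculus for SLE weldings and
Weil--Petersson K\"ahler geometry, arXiv:2609.29195.

\bibitem{CW} M.~Carfagnini and Y.~Wang, Onsager--Machlup functional for
SLE\(_\kappa\) loop measures, \emph{Comm. Math. Phys.} 405 (2024);
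arXiv:2311.00209.

\bibitem{CP} A.~Chavez and D.~Pickrell, Werner's measure on self-avoiding
loops and welding, \emph{SIGMA} 10 (2014).

\bibitem{CHY} G.~Cho, V.~O. Healey and J.~Yum, Relative entropy and K\"ahler
geometry of SLE weldings, arXiv:2611.35216.

\bibitem{DS} P.~L. Duren and M.~Schiffer, The theory of the second variation
in extremum problems for univalent functions, \emph{J. Analyse Math.} 10
(1962/63).

\bibitem{Fan} S.~Fan, Cameron--Martin theorem for SLE welding measures,
arXiv:2611.24875.

\bibitem{FS} S.~Fan and J.~Sung, Quasi-invariance for SLE welding measures,
arXiv:2502.15669.

\bibitem{FL} L.~S. Field and G.~F. Lawler, Reversed radial SLE and the
Brownian loop measure, \emph{J. Stat. Phys.} 150 (2013).

\bibitem{GW} R.~Goodman and N.~R. Wallach, Projective unitary positive-energy
representations of \(\operatorname{Diff}(S^1)\), \emph{J. Funct. Anal.} 63
(1985).

\bibitem{GQW} M.~Gordina, W.~Qian and Y.~Wang, Infinitesimal conformal
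restriction and unitarizing measures for Virasoro algebra, \emph{J. Math.
Pures Appl.} (2025); arXiv:2407.09426.

\bibitem{HNW} E.~Hairer, S.~P. N{\o}rsett and G.~Wanner, \emph{Solving Ordinary
Differential Equations I}, 2nd ed., Springer, 1993.

\bibitem{JS} P.~W. Jones and S.~K. Smirnov, Removability theorems for Sobolev
functions and quasiconformal maps, \emph{Ark. Mat.} 38 (2000).

\bibitem{KMS} K.~Kavvadias, J.~Miller and L.~Schoug, Conformal removability of
SLE\(_4\), arXiv:2209.10532.

\bibitem{KY} A.~A. Kirillov and D.~V. Yuriev, K\"ahler geometry of the
infinite-dimensional homogeneous space
\(M=\operatorname{Diff}_+(S^1)/\operatorname{Rot}(S^1)\), \emph{Funct. Anal.
Appl.} 21 (1987).

\bibitem{Nelson} E.~Nelson, Analytic vectors, \emph{Ann. of Math.} 70 (1959).

\bibitem{RS} S.~Rohde and O.~Schramm, Basic properties of SLE, \emph{Ann. of
Math.} 161 (2005).

\bibitem{Shen} Y.~Shen, Weil--Petersson Teichm\"uller space, \emph{Amer. J.
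Math.} 140 (2018); arXiv:1304.3197.

\bibitem{TT} L.~A. Takhtajan and L.-P. Teo, Weil--Petersson metric on the
universal Teichm\"uller space, \emph{Mem. Amer. Math. Soc.} 183 (2006),
no.~861. Numbering as in Part~I, arXiv:math/0312172, and Part~II,
arXiv:math/0406408.

\bibitem{WangInv} Y.~Wang, Equivalent descriptions of the Loewner energy,
\emph{Invent. Math.} 218 (2019).

\bibitem{WangAIF} Y.~Wang, A note on Loewner energy, conformal restriction and
Werner's measure on self-avoiding loops, \emph{Ann. Inst. Fourier} 71 (2021).

\bibitem{Zhan} D.~Zhan, SLE loop measures, \emph{Probab. Theory Related
Fields} 179 (2021); arXiv:1702.08026.

\end{thebibliography}
\end{document}
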